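# A short proof of the nonasymptotic bounds for active sequential hypothesis testing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suppose that one of $M$ hypotheses is true and that a Bayesian decision maker chooses experiments one at a time, paying one unit for each sample and a penalty $L$ for a wrong answer. Naghshvar and Javidi (2013) proved three theorems that bound the optimal cost from below and from above.

In this paper, all three theorems are derived from two elementary lemmas. The upper bound, with its original constants, follows from Jensen's inequality for the likelihood ratio, which replaces the usual case analysis of a patched submartingale. Both lower bounds follow from Wald's identity and Fano's inequality, without dynamic programming. The same argument shows that one of the two positivity conditions behind the upper bound is unnecessary.

## 1. Introduction

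In the sequential testing problem of Wald [9], the statistician decides only when to stop and what to declare. Chernoff [5] allowed the statistician to choose each experiment as well, and found a policy that is asymptotically optimal as the penalty for an error grows. For coding with feedback, Burnashev [3] determined how the number of samples depends jointly on the error probability and on the number of messages.

Naghshvar and Javidi [6] carried this joint analysis over to Chernoff's setting. Their main results are two lower bounds and one upper bound on the optimal cost (Theorems 1–3 of [6]). The proofs use a dynamic programming verification lemma, a hitting-time lemma for submartingales with two drifts, and three technical claims. These five statements are proved in a separate supplement.

Here we prove the three theorems from first principles, under the same assumptions. The main observation is that the logarithm of a likelihood ratio can be capped without destroying convexity, by continuing it along a tangent line. This bounds the information that *any* policy collects while the true hypothesis is below a given confidence level. Using that bound at two levels gives the upper bound of [6].

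Section 2 states the problem and reviews earlier proofs. Section 3 proves the two lemmas, and Section 4 states the theorems. Section 5 gives two extensions, and Section 6 concludes. The Appendix derives the theorems and the extensions from the lemmas.

*Notation:* Logarithms are binary, and $[x]^+$ is the positive part of $x$. We write $H$ for entropy, $h$ for binary entropy and $D(\cdot\|\cdot)$ for Kullback–Leibler divergence. For a probability vector $r$, put $\varepsilon(r)=1-\max_i r_i$ and $r_S=\sum_{i\in S}r_i$. A finite number divided by $\infty$ is $0$.

## 2. Problem setup and summary of the results

### 2.1. Problem formulation

**Problem (P).** The true hypothesis $\theta\in\{1,\dots,M\}$, $M\ge2$, has a prior $\rho$ with positive coordinates. At each time $n=0,1,\dots$ the decision maker either stops and declares a hypothesis, or picks an action $A(n)$ from a finite set $\mathcal A$. These choices may depend on the past and may be randomized. Given the past, $\theta=i$ and $A(n)=a$, the observation $Z(n)$ has a known density $q_i^a$.

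Let $\tau$ be the stopping time and $\mathrm{Pe}$ the probability of a wrong declaration. For a penalty $L>1$, the cost of a policy is
$$\mathbb E[\tau]+L\,\mathrm{Pe},$$
and $V^*(\rho)$ denotes its infimum over all policies.

As in [6], the beliefs of interest form the set $\mathcal P_L=\{r:\varepsilon(r)>1/L\}$. Outside this set it is optimal to stop at once.

### 2.2. Overview of the results and summary of the related works

Upper bounds of the kind considered here rest on a hitting-time estimate that goes back to Burnashev and Zigangirov [4]. The posterior log-odds has one drift below a threshold and a larger drift above it. The standard proof patches together a linear and an exponential function, with parameters fitted to both drifts. It checks the submartingale property according to the side of the threshold on which the current and next values fall, and then applies optional stopping.

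Naghshvar, Javidi and Wigger [7, Lemma 8] give this proof for general submartingales. Yang et al. [10, Theorem 3] optimize its parameters, and theirs is the closest argument to ours. For symmetric binary-input channels, another route divides the trajectory into communication, confirmation and recovery periods and bounds each separately [1, 10, 11].

- Our auxiliary function has the same linear-then-exponential shape, and we claim no novelty for that shape. The new step is to choose it *convex in the likelihood ratio* and independent of the drifts (Lemma 1). Jensen's inequality then gives the submartingale property everywhere at once. Since the function is bounded above, no optional stopping is needed.

On the converse side, Berlin et al. [2] simplified Burnashev's proof by cutting the observations at the first time one hypothesis becomes likely and treating the remainder as a binary test. Polyanskiy, Poor and Verdú [8, Theorem 6] give a related nonasymptotic bound. Yavas [12] obtains a sharp second-order converse for discrete memoryless channels using Rényi entropy. These results concern equiprobable messages and a constraint on the error probability.

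- We apply Wald's log-likelihood argument [9] to a partition of the hypotheses (Lemma 2). The partition into singletons gives Theorem 1, with the same functional as in [6]. A partition into two blocks gives the binary test needed for Theorem 2.
- For Theorem 2 we borrow the cut of [2]. There, early stopping is controlled by Markov's inequality, which loses a multiple of $\log M$. We charge it directly to the penalty $L$, and so recover the bound of [6].

## 3. Belief dynamics and two lemmas

Let $\mathcal F_n$ be the history at time $n$, including past randomization. Let $\rho(n)$ be the posterior, held constant after $\tau$. Then $\mathrm{Pe}\ge\mathbb E[\varepsilon(\rho(\tau))]$, with equality if a most likely hypothesis is declared. Write $\mathbb E_S$ for expectation given $\theta\in S$, and $\mathbb E_i$ when $S=\{i\}$.

For disjoint nonempty sets $S,T$ of hypotheses, consider the log-odds
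$$X_n=\log\frac{\rho_S(n)}{\rho_T(n)}.$$
Given $\theta\in S$, the history at a time $n<\tau$, and $A(n)=a$, the observation has the mixture density $q_S^a=\sum_{i\in S}\rho_i(n)q_i^a/\rho_S(n)$. Define $q_T^a$ likewise. By Bayes' rule,
$$X_{n+1}-X_n=\log\frac{q_S^a(Z(n))}{q_T^a(Z(n))}.\tag{1}$$
Thus, given $\theta\in S$, the increment has conditional mean $D(q_S^a\|q_T^a)$. Also $2^{-X_n}$ is a supermartingale, because $\int_{\{q_S^a>0\}}q_T^a\le1$.

**Fact 1 (Wald's identity).** *Let $W_n$ be adapted, with $W_0$ constant and $\mathbb E[\,|W_{n+1}-W_n|\mid\mathcal F_n]$ uniformly bounded. Suppose that $\mathbb E[W_{n+1}-W_n\mid\mathcal F_n]\le\kappa$. Then $\mathbb E[W_\sigma]-W_0\le\kappa\,\mathbb E[\sigma]$ for every integrable stopping time $\sigma$.*

This is Fubini's theorem applied to $\sum_n\mathbf 1_{\{n<\sigma\}}(W_{n+1}-W_n)$. It applies to $X_n$ whenever the divergences $D(q_S^a\|q_T^a)$ are bounded, since $[-x]^+\le2^{-x}$ shows that the negative part of (1) has conditional mean at most $1$.

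The first lemma is the source of the upper bound.

**Lemma 1.** *Let $X_n$ be adapted and integrable, with $X_0$ constant. Suppose that $2^{-X_n}$ is a supermartingale and that $X_{n+1}-X_n\le\xi$ for some $\xi\ge0$. Then the drifts $d_n=\mathbb E[X_{n+1}-X_n\mid\mathcal F_n]$ are nonnegative, and for every real $t$,*
$$\mathbb E\sum_{n\ge0}d_n\mathbf 1_{\{X_n<t\}}\le[t-X_0]^++\xi+\log e.$$

*Proof.* By Jensen's inequality, an integrable convex nonincreasing function of the supermartingale $2^{-X_n}$ is a submartingale. The function $-\log y$ gives $d_n\ge0$.

Put $s=t+\xi$, and continue $-\log y$ to the left of $y=2^{-s}$ along its tangent line. The result is still convex and decreasing in $y$. In the variable $x=-\log y$ it reads
$$g(x)=\begin{cases}x,&x\le s,\\ s+(1-2^{s-x})\log e,&x>s,\end{cases}$$
so that $\min\{x,s\}\le g(x)\le s+\log e$. Hence $g(X_n)$ is a submartingale.

When $X_n<t$, both $X_n$ and $X_{n+1}$ are at most $s$, so the drift of $g(X_n)$ is exactly $d_n$. At all other times it is nonnegative. Therefore
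$$\mathbb E\sum_{n<N}d_n\mathbf 1_{\{X_n<t\}}\le\mathbb E[g(X_N)]-g(X_0)\le[s-X_0]^++\log e.$$
Let $N\to\infty$. ∎

The second lemma is the source of the lower bounds. Define
$$D_{ij}=\max_aD(q_i^a\|q_j^a),\qquad K(m,\kappa)=\frac{\log m+[\log(2/\kappa)]^+}{\kappa}.$$

**Lemma 2.** *Partition the hypotheses into $m\ge2$ blocks, and assign to each block $S$ a different block $S'$ (the assignment need not be injective). Let $\kappa_S\ge\max_{i\in S,\,j\in S'}D_{ij}$, and let $0<\kappa\le\min_S\kappa_S$. Then*
$$V^*(\rho)\ge\sum_S\rho_S\,\frac{\log L-\log(\rho_S/\rho_{S'})}{\kappa_S}-K(m,\kappa).$$

*Proof.* Fix a policy with $\mathbb E[\tau]<\infty$, and put $r=\rho(\tau)$. For a block with $\kappa_S<\infty$, let $X_n$ be the log-odds of $S$ against $S'$. Joint convexity of divergence bounds its drift by $\kappa_S$, so Fact 1 gives
$$\mathbb E_S[X_\tau]-X_0\le\kappa_S\,\mathbb E_S[\tau].$$
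The inequality $\log u\le u$, with $u=\kappa_SLr_{S'}/2$, gives
$$\log L-X_\tau\le\frac{\kappa_SL}{2}\,r_{S'}+\Big[\log\frac2\kappa\Big]^++\log\frac1{r_S}.$$
Combining the two,
$$\frac{\log L-X_0}{\kappa_S}\le\mathbb E_S\Big[\tau+\frac L2\,r_{S'}+\frac{[\log(2/\kappa)]^++\log(1/r_S)}{\kappa}\Big].$$
If $\kappa_S=\infty$, this holds trivially.

Multiply by $\rho_S$ and sum over the blocks. Since $P(\theta\in S\mid\mathcal F_\tau)=r_S$ and $\sum_Sr_S\log(1/r_S)\le\log m$, the right side becomes at most
$$\mathbb E[\tau]+\frac L2\,\mathbb E\sum_Sr_Sr_{S'}+K(m,\kappa).$$
In the last sum, the block containing a most likely hypothesis contributes at most $r_{S'}\le\varepsilon(r)$. The other blocks contribute at most their total mass, which is also at most $\varepsilon(r)$. The middle term is therefore at most $L\,\mathrm{Pe}$. ∎

## 4. Performance bounds

The assumptions and the numbering of the theorems are those of [6].

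**Assumption 1.** $D_{ij}>0$ whenever $i\ne j$.

**Assumption 2.** There is $\xi<\infty$ such that $\log\big(q_i^a(z)/q_j^a(z)\big)\le\xi$ for all $i,j,a,z$.

Under Assumption 2, all posteriors have positive coordinates and the increments (1) lie in $[-\xi,\xi]$.

### 4.1. Lower bounds for $V^*$

Let $D_{\min}$ and $D_{\max}$ be the smallest and largest of the $D_{ij}$, $i\ne j$.

**Theorem 1.** *Let Assumption 1 hold, and let $L>1$ and $\rho\in\mathcal P_L$. With $K_1'=K(M,D_{\min})$,*
$$V^*(\rho)\ge\Big[\sum_i\rho_i\max_{j\ne i}\frac{\log(L-1)-\log(\rho_i/\rho_j)}{D_{ij}}-K_1'\Big]^+.$$

Let $I_{\max}$ be the largest mutual information between $\theta$ and one observation, over all actions and priors. Under Assumption 1, $0<I_{\max}\le\log M$. Put
$$F(x)=h(x)+x\log(M-1),\qquad\alpha=\frac{M-1}{M-1+2^{LI_{\max}}}.$$

**Theorem 2.** *Let Assumption 1 hold, and let $L>1$ and $\rho\in\mathcal P_L$. Then*
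$$V^*(\rho)\ge\Big[\frac{H(\rho)-F(\alpha)}{I_{\max}}+\alpha L\Big]^+.$$
*If Assumption 2 also holds and $L>(\log M)/I_{\max}$, then for every $\delta\in(0,1/2]$,*
$$V^*(\rho)\ge\Big[\frac{H(\rho)-F(\delta)}{I_{\max}}+\frac{\log(L-1)-\log\frac{1-\delta}{\delta}-\xi}{D_{\max}}\,\mathbf 1_{\{\max_i\rho_i\le1-\delta\}}-K_2'\Big]^+,$$
*where $K_2'=1/I_{\max}+K(2,D_{\max})$.*

**Remark 1.** As required in [6], $K_1'$ and $K_2'$ do not depend on $L$ or $\delta$. They do not depend on $\rho$ either. We do not claim that they equal the closed forms in the supplement to [6]. For the nested problems of [6, Section 5.2], $I_{\max}$ and $D_{\max}$ are nondecreasing in $M$. Hence the value of $K_2'$ at $M=2$ serves for every $M$.

### 4.2. Upper bound for $V^*$

For a distribution $\lambda$ on $\mathcal A$ and a belief $r$ with $r_i<1$, let
$$\Delta_i(\lambda,r)=\sum_a\lambda_a\,D\Big(q_i^a\,\Big\|\,\sum_{j\ne i}\frac{r_j}{1-r_i}\,q_j^a\Big).$$
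Let $\eta_0$ and $\eta_i$ attain the respective maxima in
$$I_{\eta_0}=\max_\lambda\min_i\inf_{r\in\mathcal P_L}\Delta_i(\lambda,r),\qquad D_{\eta_i}=\max_\lambda\inf_{r\in\mathcal P_L}\Delta_i(\lambda,r).$$
Fix a threshold $\tilde\rho\in(1/2,1)$, and set
$$c=\log\frac{\tilde\rho}{1-\tilde\rho},\qquad I_{\eta,\tilde\rho}=\min_{i\ne k}\ \inf_{r:\,r_k\ge\tilde\rho}\Delta_i(\eta_k,r),\qquad I_2=\min\{I_{\eta_0},I_{\eta,\tilde\rho}\}.$$
Then $c>0$, and $I_2\le I_{\eta_0}\le D_{\eta_i}$ for every $i$. The policy $\tilde\pi_2$ of [6] acts as follows.

- If the posterior is outside $\mathcal P_L$, it stops and declares a most likely hypothesis.
- Otherwise, if some $k$ has $\rho_k(n)\ge\tilde\rho$, it draws the action from $\eta_k$.
- Otherwise, it draws the action from $\eta_0$.

**Theorem 3.** *Let Assumptions 1 and 2 hold, and let $L>1$ and $\rho\in\mathcal P_L$. The cost of $\tilde\pi_2$, and hence $V^*(\rho)$, is at most*
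$$\frac{H(\rho)+c+\xi+\log e}{I_2}+\sum_i\rho_i\frac{\log L}{D_{\eta_i}}+1.$$

The bound is read as $+\infty$ when $I_2=0$. Theorems 1–3 are proved in the Appendix.

## 5. Discussions

The two results of this section are by-products of Lemma 1. They are not used in the proofs of Theorems 1–3.

### 5.1. The condition $I_{\eta,\tilde\rho}>0$

The quantity $I_{\eta,\tilde\rho}$ is the drift guaranteed while the policy tries to confirm a wrong hypothesis. It appears in a denominator both in Theorem 3 and in the refinement in [6, Remark 7]. It can be removed altogether.

**Proposition 1.** *In the setting of Theorem 3, if $I_{\eta_0}>0$, the cost of $\tilde\pi_2$ is at most*
$$\frac{H(\rho)+c+\xi+\log e}{I_{\eta_0}}+\sum_i\rho_i\frac{\log L-c+2^{-c}(\xi+2\log e)}{D_{\eta_i}}+1.$$
*In particular, if $c\,2^c\ge\xi+2\log e$, then Theorem 3 holds with $I_{\eta_0}$ in place of $I_2$.*

### 5.2. Assumption 2

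For unbounded likelihood ratios, [6] uses the function
$$\psi(b)=\max_{i,j,a}\int_{\{\log(q_i^a/q_j^a)>b\}}q_i^a\log\frac{q_i^a}{q_j^a}.$$
The following is [6, Proposition 4] without its multiplicative prefactor.

**Proposition 2.** *Replace Assumption 2 by $D_{\max}<\infty$, and let $b>0$ satisfy $\psi(b)<I_2$. Then Theorem 3 holds with $b$, $I_2-\psi(b)$ and $D_{\eta_i}-\psi(b)$ in place of $\xi$, $I_2$ and $D_{\eta_i}$.*

## 6. Conclusions and future work

The three main bounds of [6] follow from two statements about posterior log-odds. Lemma 1 limits the drift accumulated below any level, and Lemma 2 bounds the cost of separating blocks of hypotheses. Lemma 1 does not refer to a policy, so it may also shorten the analysis of schemes with more than two phases. We do not know whether the sharper converse of [12] has an equally short proof in the general active setting.

## Appendix: Proof of Theorems 1–3 and Propositions 1–2

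### A.1. Proof of Theorem 1

Apply Lemma 2 to the partition into singletons. Assign to $i$ an index $j$ that attains the maximum in the theorem, and take $\kappa_{\{i\}}=D_{ij}$ and $\kappa=D_{\min}$. The theorem follows because $\log(L-1)\le\log L$ and $V^*\ge0$. ∎

### A.2. Proof of Theorem 2

Write $I=I_{\max}$ and $D=D_{\max}$, and fix a policy with $\mathbb E[\tau]<\infty$. The posterior entropy is bounded, and its expected decrease in one step is a mutual information, hence at most $I$. By Fact 1, every stopping time $\sigma\le\tau$ satisfies
$$\mathbb E[\sigma]\ge\frac{H(\rho)-\mathbb E[H(\rho(\sigma))]}{I}.\tag{2}$$
We also use Fano's inequality, $H(r)\le F(\varepsilon(r))$. The function $F$ is concave on $[0,1]$ and increasing on $[0,1/2]$.

Taking $\sigma=\tau$ in (2) shows that the cost is at least
$$\min_{0\le x\le1}\Big\{\frac{H(\rho)-F(x)}{I}+Lx\Big\}.$$
The expression in braces is convex. Its derivative vanishes when $\log\frac{(M-1)(1-x)}{x}=LI$, that is, at $x=\alpha$. This proves the first bound.

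If $\varepsilon(\rho)<\delta$, then $H(\rho)\le F(\delta)$ and the second bound is zero. So assume $\varepsilon(\rho)\ge\delta$, and put
$$\ell=\log\frac{1-\delta}{\delta},\qquad B=\frac{\log L-\ell-\xi}{D}-K(2,D).$$
Let $\sigma$ be the smaller of $\tau$ and the first time at which $\varepsilon(\rho(n))<\delta$. Let $r=\rho(\sigma)$, and let $R$ be the conditional expectation, given $\mathcal F_\sigma$, of the cost still to be paid. The total cost is $\mathbb E[\sigma]+\mathbb E[R]$, so by (2) it suffices to prove
$$R\ge\frac{H(r)-F(\delta)-1}{I}+B.\tag{3}$$

*Case 1: $\varepsilon(r)<\delta$.* The first term on the right of (3) is negative by Fano's inequality. Let $k$ be the most likely hypothesis under $r$, and let $x=\log(r_k/(1-r_k))$. One step before $\sigma$ the log-odds of $k$ was at most $\ell$, so $0\le x\le\ell+\xi$.

The remainder of the policy is a policy for the prior $r$. Lemma 2, with the block $\{k\}$ and its complement and with $\kappa_S=\kappa=D$, gives
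$$R\ge V^*(r)\ge\frac{\log L-(2r_k-1)x}{D}-K(2,D)\ge B.$$

*Case 2: $\varepsilon(r)\ge\delta$.* Here $\sigma=\tau$, so $R\ge L(\varepsilon(r)-\delta)+L\delta$. These two summands cover the two terms of (3). For the first, Fano's inequality and $\log M\le LI$ give
$$H(r)-F(\delta)-1\le(\varepsilon(r)-\delta)\log M\le IL(\varepsilon(r)-\delta).$$
For the second, $\log u\le u$ gives
$$\log L-\ell\le\log(2L\delta)\le DL\delta+\log(2/D),$$
so $B\le L\delta$. ∎

### A.3. Proof of Theorem 3

Assume $I_2>0$, and condition on $\theta=i$. Let $X_n$ be the log-odds of $i$ against all other hypotheses under $\tilde\pi_2$. By (1) and Assumption 2, Lemma 1 applies to $X_n$.

Before $\tau$ we have $X_n<\log L$ and $d_n=\Delta_i(\lambda,\rho(n))$, where $\lambda$ is the action distribution in use. If $X_n\ge c$, then $\lambda=\eta_i$ and $d_n\ge D_{\eta_i}$. If $X_n<c$, then $\lambda$ is $\eta_0$ or some $\eta_k$ with $k\ne i$, and $d_n\ge I_2$. Thus, for every $n$,
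$$\mathbf 1_{\{n<\tau\}}\le\Big(\frac1{I_2}-\frac1{D_{\eta_i}}\Big)d_n\mathbf 1_{\{X_n<c\}}+\frac1{D_{\eta_i}}\,d_n\mathbf 1_{\{X_n<\log L\}}.\tag{4}$$
Both coefficients are nonnegative.

Sum over $n$, and apply Lemma 1 at $t=c$ and at $t=\log L$. For $t\ge0$ we have $[t-X_0]^+\le t+\log(1/\rho_i)$. With $G_i=\log(1/\rho_i)+\xi+\log e$, this gives
$$\mathbb E_i[\tau]\le\Big(\frac1{I_2}-\frac1{D_{\eta_i}}\Big)(c+G_i)+\frac{\log L+G_i}{D_{\eta_i}}=\frac{c+G_i}{I_2}+\frac{\log L-c}{D_{\eta_i}}.\tag{5}$$
Average over $i$ and drop $-c$ from the last term. The stopping rule ensures $L\,\mathrm{Pe}\le1$, and the theorem follows. ∎

### A.4. Proof of Proposition 1

Let $N$ count the times $n<\tau$ at which $\rho_k(n)\ge\tilde\rho$ for some $k\ne\theta$. At all other times, (4) holds with $I_{\eta_0}$ in place of $I_2$. The same substitution in (5) therefore bounds $\mathbb E_i[\tau-N]$, and it remains to bound $\mathbb E[N]$.

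In the term with index $k$ below, $X_n$ is the log-odds of $k$, and $d_n$ is its drift given $\theta=k$. By Bayes' rule,
$$\mathbb E[N]=\sum_k\mathbb E\sum_{n<\tau}(1-\rho_k(n))\mathbf 1_{\{X_n\ge c\}}=\sum_k\rho_k\,\mathbb E_k\sum_{n<\tau}2^{-X_n}\mathbf 1_{\{X_n\ge c\}}.$$
At the times counted on the right, $d_n\ge D_{\eta_k}$.

For $t>c$, repeat the proof of Lemma 1 with $\max\{g,c\}$, which is again convex and nonincreasing in $y$. Its drift is at least $d_n$ when $c\le X_n<t$, so
$$\mathbb E_k\sum_nd_n\mathbf 1_{\{c\le X_n<t\}}\le t-c+\xi+\log e.$$
Integrating against $2^{-t}\ln2\,dt$ over $(c,\infty)$ yields
$$\mathbb E_k\sum_nd_n2^{-X_n}\mathbf 1_{\{X_n\ge c\}}\le2^{-c}(\xi+2\log e).$$
Hence $\mathbb E[N]\le2^{-c}(\xi+2\log e)\sum_k\rho_k/D_{\eta_k}$, as required. ∎

### A.5. Proof of Proposition 2

Take $X_n$ as in Section A.3. It is integrable because $D_{\max}<\infty$. In the proof of Lemma 1, put $s=t+b$. When $X_n<t$,
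$$g(X_{n+1})-g(X_n)\ge(X_{n+1}-X_n)-[X_{n+1}-X_n-b]^+.$$
The function $u\mapsto[\log(q_i^a(z)/u)-b]^+$ is convex, so by (1) the last term has conditional mean at most $\psi(b)$.

Lemma 1 therefore holds with $b$ in place of $\xi$, and with the nonnegative quantities $(d_n-\psi(b))\mathbf 1_{\{n<\tau\}}$ in place of $d_n$. Section A.3 now applies with both drift bounds lowered by $\psi(b)$. ∎

## References

[1] Antonini, A., Gimelshein, R. and Wesel, R. D. (2024). Achievable rates for low-complexity posterior matching over the binary symmetric channel. *IEEE Trans. Inform. Theory* **70**.

[2] Berlin, P., Nakiboğlu, B., Rimoldi, B. and Telatar, E. (2009). A simple converse of Burnashev's reliability function. *IEEE Trans. Inform. Theory* **55** 3074–3080.

[3] Burnashev, M. V. (1976). Data transmission over a discrete channel with feedback. Random transmission time. *Probl. Inf. Transm.* **12** 250–265.

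[4] Burnashev, M. V. and Zigangirov, K. Sh. (1975). On one problem of observation control. *Probl. Inf. Transm.* **11** 213–220.

[5] Chernoff, H. (1959). Sequential design of experiments. *Ann. Math. Statist.* **30** 755–770.

[6] Naghshvar, M. and Javidi, T. (2013). Active sequential hypothesis testing. *Ann. Statist.* **41** 2703–2738.

[7] Naghshvar, M., Javidi, T. and Wigger, M. (2015). Extrinsic Jensen–Shannon divergence: Applications to variable-length coding. *IEEE Trans. Inform. Theory* **61** 2148–2164.

[8] Polyanskiy, Y., Poor, H. V. and Verdú, S. (2011). Feedback in the non-asymptotic regime. *IEEE Trans. Inform. Theory* **57** 4903–4925.

[9] Wald, A. (1945). Sequential tests of statistical hypotheses. *Ann. Math. Statist.* **16** 117–186.

[10] Yang, H., Pan, M., Antonini, A. and Wesel, R. D. (2022). Sequential transmission over binary asymmetric channels with feedback. *IEEE Trans. Inform. Theory* **68**. arXiv:2111.15042.

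[11] Yavas, R. C. (2026). Posterior matching over binary-input memoryless symmetric channels: Non-asymptotic bounds and low-complexity encoding. arXiv:2604.03038.

[12] Yavas, R. C. (2026). A tight second-order converse bound for variable-length feedback codes. arXiv:2609.11368.
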